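# Sensitivity and the proximal relation: short proofs of the Ye–Yu dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Yu proved that a minimal system fails to be strongly $\mathcal F_t$-sensitive exactly when it is a proximal extension of its maximal distal factor. They gave similar descriptions of strong $\mathcal F_{ip}$-, strong $\mathcal F_{fip}$- and block $\mathcal F_t$-sensitivity. We give short proofs of all four theorems, using neither invariant measures nor the structure theory of minimal systems. The implication that previously required the PI tower follows from a covering argument and the triangle inequality.

## 1. Introduction

By a *system* $(X,T)$ we mean a compact metric space with a continuous surjection $T\colon X\to X$. We begin by recalling the theorems to be proved, and then compare our proofs with the earlier ones.

Auslander and Yorke [3] showed that a minimal system which is not equicontinuous is sensitive. Moothathu [15] proposed to grade sensitivity by the size of the set of times at which it is observed. In this direction, Huang, Kolyada and Zhang [10] identified the minimal systems that are not thickly sensitive as the almost one-to-one extensions of equicontinuous systems.

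Ye and Yu [19] asked that a single pair of points be separated at all the times in question. Put
$$D_\delta(x,y)=\{n\in\mathbb Z_+ : d(T^nx,T^ny)>\delta\}.$$
Let $\mathcal F_t$, $\mathcal F_{ip}$ and $\mathcal F_{fip}$ be the families of thick sets, of IP-sets, and of sets that are $\mathrm{IP}_r$ for every finite $r$ (see Section 2.3). A system is called

* *strongly $\mathcal F$-sensitive* if, for some $\delta>0$, every non-empty open set contains points $x,y$ with $D_\delta(x,y)\in\mathcal F$;
* *block $\mathcal F_t$-sensitive* if, for some $\delta>0$, every neighborhood of every point $x$ contains, for each $l\in\mathbb N$, a point $y$ such that $D_\delta(x,y)$ contains $l$ consecutive integers;
* *block $\mathcal F_{ip}$-sensitive* if the same holds with "$D_\delta(x,y)$ is an $\mathrm{IP}_l$-set" as the last condition.

Write $\pi_{eq}$, $\pi_\infty$ and $\pi_D$ for the maps from a minimal system onto its maximal equicontinuous factor $X_{eq}$, its maximal $\infty$-step nilfactor $X_\infty$ and its maximal distal factor $X_D$. The four main theorems of [19] are the following.

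**Theorem A.** *A minimal system is block $\mathcal F_t$-sensitive if and only if $\pi_{eq}$ is not proximal.*

**Theorem B.** *For an invertible minimal system, these three properties are equivalent:*

1. *strong $\mathcal F_{fip}$-sensitivity;*
2. *block $\mathcal F_{ip}$-sensitivity;*
3. *$\pi_\infty$ is not almost one-to-one.*

**Theorem C.** *A minimal system is strongly $\mathcal F_{ip}$-sensitive if and only if $\pi_D$ is not almost one-to-one.*

**Theorem D.** *A minimal system is strongly $\mathcal F_t$-sensitive if and only if $\pi_D$ is not proximal.*

The deepest proof in [19] is that of Theorem D. It first shows that a minimal system which is not strongly $\mathcal F_t$-sensitive is a PI system, and then climbs the tower of Ellis, Glasner and Shapiro [5].

We keep one idea from that proof. If $y$ is proximal to $x$ and $y'$ is distal from $x$, then $y$ and $y'$ are separated along a thick set. The difficulty is to place $y$ and $y'$ in the same small open set. Ye and Yu do this inside the tower, where a certain coordinate projection is a distal extension and hence open. Our observation is that openness is unnecessary. It is enough that one member of a finite closed cover has an interior point, so the argument can be run in $X$ itself.

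Li and Yang have revisited these results. They extended Theorem A to tuples and group actions [11], and studied IP-sensitivity and thick sensitivity for tuples [12]. In [13] they proved a form of Theorem C for group actions with an invariant measure, and characterized systems of order $\infty$ by a notion opposite to strong $\mathcal F_{fip}$-sensitivity. Their result on central sets in [13] again uses the structure theorem. We know of no earlier proof of Theorem D that avoids it. Table 1 summarizes the changes.

**Table 1.** Tools used to produce sensitivity.

| Theorem | Earlier proofs | This paper |
|---|---|---|
| A | A difference-set property of regionally proximal pairs [19], or Auslander's theorem on regionally proximal tuples [11] | A finite closed cover of $X\times X$ |
| B | An invariant measure, Gillis's lemma and the Shao–Ye description of $\mathbf{RP}^{[k]}$ by return times [19] | The finite unions theorem and Baire's theorem |
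| C | An invariant measure and an inductive construction of an IP-set [13, 19] | One minimal point of $X\times X$ |
| D | The structure theorem, a theorem on weakly mixing RIC extensions, and induction along the tower [19] | A finite closed cover of $X$ |

No result of [19] is assumed. We quote only the three classical Propositions 2.1–2.3. The theorem that $\mathbf{RP}^{[\infty]}$ is an equivalence relation serves only to define $X_\infty$.

Section 2 contains the background and three lemmas. Theorems A, B and C are proved in Section 3. Theorem D is proved in Section 4, which is independent of Section 3.

## 2. Preliminaries

From now on $(X,T)$ is minimal. It is assumed invertible only where $\mathbf{RP}^{[\infty]}$ is involved.

### 2.1. Topological dynamical systems

We write $T$ and $d$ also for the map and the metric of a factor, and $T(x,y)=(Tx,Ty)$. A set $A$ is *invariant* if $TA\subset A$. "Opene" means open and non-empty. Put $N(x,U)=\{n\in\mathbb Z_+:T^nx\in U\}$. By minimality, if $U$ has non-empty interior then finitely many of the sets $T^{-k}U$, $k\in\mathbb Z_+$, cover $X$.

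For $k\in\mathbb Z_+$ let
$$G_k=\{(x,T^kx):x\in X\}.$$
Each $G_k$ is a minimal subsystem of $X\times X$, being conjugate to $X$. The union of the $G_k$ is dense in $X\times X$, because every orbit is dense in $X$.

### 2.2. Proximal and regionally proximal relations

A pair $(x,y)$ is *proximal* if $\inf_n d(T^nx,T^ny)=0$, and *distal* otherwise. A system is distal if all its pairs of distinct points are distal. Let $P$ be the set of proximal pairs of $X$.

The *regionally proximal relation* $Q$ consists of the pairs that are, for every $\varepsilon>0$, limits of pairs $(x',y')$ with $\inf_n d(T^nx',T^ny')<\varepsilon$. Both $P$ and $Q$ are invariant, $Q$ is closed, and $P\subset Q$.

For a factor map $\pi$ put $R_\pi=\{(x,y):\pi x=\pi y\}$. We call $\pi$ *proximal* if $R_\pi\subset P$. We call it *almost one-to-one* if the points $x$ with $\pi^{-1}(\pi x)=\{x\}$ are dense.

**Proposition 2.1** (Ellis–Gottschalk [6]; see also [4, 12] for non-invertible maps). *$R_{\pi_D}$ is the smallest closed invariant equivalence relation containing $P$, and $R_{\pi_{eq}}$ is the smallest one containing $Q$.*

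Let $FS(n_1,\dots,n_k)$ be the set of sums $\sum_{i\in\alpha}n_i$ over non-empty $\alpha\subset\{1,\dots,k\}$. Suppose that $T$ is invertible. Following Host, Kra and Maass [9], $(x,y)\in\mathbf{RP}^{[k]}$ means that for each $\varepsilon>0$ there are $x'\in B(x,\varepsilon)$, $y'\in B(y,\varepsilon)$ and $n_1,\dots,n_k\in\mathbb Z$ with
$$d(T^nx',T^ny')<\varepsilon\quad\text{for all }n\in FS(n_1,\dots,n_k).$$

The $n_i$ may be taken positive. Indeed, the conditions on $(x',y')$ are open, so we may assume that this pair lies in some $G_j$ and hence is recurrent. The inequalities then survive when a large $m$, with $T^m(x',y')$ close enough to $(x',y')$, is added to one $n_i$. Do this for each $i$ in turn.

The set $\mathbf{RP}^{[\infty]}=\bigcap_k\mathbf{RP}^{[k]}$ is a closed invariant equivalence relation [16], and $X_\infty$ is the quotient of $X$ by it.

### 2.3. Families

A subset of $\mathbb Z_+$ is *thick* if it contains arbitrarily long intervals. It is an *$\mathrm{IP}_r$-set* if it contains $FS(n_1,\dots,n_r)$ for some $n_1,\dots,n_r\in\mathbb N$. It is an *IP-set* if it contains all finite sums from an infinite sequence in $\mathbb N$. Thick sets are IP-sets: choose each generator at the start of an interval longer than the sum of the previous generators.

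**Proposition 2.2** (Furstenberg [7, Proposition 8.10 and Theorem 9.11]). *Let $p,q$ be points of an arbitrary system, and let $W$ be a neighborhood of $q$.*

1. *If $q$ lies in a minimal subsystem and $p$ is proximal to $q$, then $N(p,W)$ is an IP-set.*
2. *If the system is distal, then $N(q,W)$ meets every IP-set.*

**Proposition 2.3** (finite unions theorem [8, Section 3.4]). *For all $s,c\in\mathbb N$ there is $r\in\mathbb N$ such that, whenever an $\mathrm{IP}_r$-set is a union of $c$ sets, one of them is an $\mathrm{IP}_s$-set.*

### 2.4. Technical lemmas

The first lemma is the starting point for all four theorems. It includes Auslander's observation [1] that $P$ is transitive when it is closed.

**Lemma 2.4.** *Let $R\subset X\times X$ be closed and invariant, with $P\subset R$. Then one of the following holds.*

* *(a) There are $\delta>0$ and a closed invariant set $M\subset R$ such that $d(x,y)>\delta$ on $M$ and both coordinate projections map $M$ onto $X$.*
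* *(b) $R=P$, and this is an equivalence relation.*

*Proof.* If $R$ contains a distal pair, let $M$ be its orbit closure. The projections of $M$ are closed and invariant, so they equal $X$. This gives (a).

Otherwise $R=P$, so $P$ is closed. Let $(x,y),(y,z)\in P$. Choose $n_i$ such that $d(T^{n_i}x,T^{n_i}y)\to0$ and $T^{n_i}(y,z)$ converges. The limit belongs to $P$, and it is also the limit of $T^{n_i}(x,z)$. A pair whose orbit closure contains a proximal pair is proximal, so $(x,z)\in P$. ∎

The estimate on fibers in the next proof is known; see [10, Proposition 4.4].

**Lemma 2.5.** *Let $R$ be as in Lemma 2.4. Then one of the following holds.*

* *(a) There is $\delta>0$ such that for every $x$ there is $y$ with $(x,y)\in R$ and $d(x,y)>\delta$.*
* *(b) $R=R_{\pi_D}$, and $\pi_D$ is almost one-to-one.*

*Proof.* Case (a) of Lemma 2.4 gives (a). In the other case $R=R_{\pi_D}$ by Proposition 2.1. Let $f(x)$ be the diameter of the fiber of $\pi_D$ through $x$. This function is upper semicontinuous. If $\inf f>0$, then (a) holds for any positive $\delta<\frac12\inf f$.

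Suppose that $\inf f=0$. The map $T$ is onto on $X$ and, by distality, injective on $X_D$. So $T^k$ maps the fiber through $x$ onto the fiber through $T^kx$. Given an opene $U$ and $\varepsilon>0$, choose $K$ with $X=\bigcup_{k\le K}T^{-k}U$. If $f(x)$ is small enough, then $f(T^kx)<\varepsilon$ for all $k\le K$, by uniform continuity. Hence the open set $\{f<\varepsilon\}$ meets $U$, and so it is dense. By Baire's theorem $\{f=0\}$ is dense, which gives (b). ∎

**Lemma 2.6.** *Let $\pi$ be a proximal factor map on $X$, and let $\delta>0$. There are $l\in\mathbb N$ and $\eta>0$ such that, for all $x,y\in X$ and $n\in\mathbb Z_+$,*
$$d(T^n\pi x,T^n\pi y)<\eta\quad\Longrightarrow\quad\{n,\dots,n+l\}\not\subset D_\delta(x,y).$$

*Proof.* The open sets $O_l=\{(u,v):\min_{0\le i\le l}d(T^iu,T^iv)<\delta\}$ increase and cover the compact set $R_\pi$. So some $O_l$ contains $R_\pi$. On the compact complement of this $O_l$, the function $d(\pi u,\pi v)$ is bounded below by some $\eta>0$. Apply this to $(u,v)=T^n(x,y)$. ∎

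## 3. Block sensitivity and strong $\mathcal F_{fip}$- and $\mathcal F_{ip}$-sensitivity

We apply the lemmas above to three relations: $Q$ for Theorem A, a relation defined by finite IP-sets for Theorem B, and $\overline P$ for Theorem C.

### 3.1. Block $\mathcal F_t$-sensitivity

The following proposition is a variant of the descriptions of $Q$ due to Veech [17] and McMahon [14]. The use of a dense set of minimal points in $X\times X$ is also classical; see [18]. We include a direct proof.

**Proposition 3.1.** *Let $U$ be an open neighborhood of $x\in X$. There is $m\in N(x,U)$ such that*
$$(a,T^mb)\in\overline{\bigcup\nolimits_{k\in N(x,U)}G_k}\qquad\text{for all }(a,b)\in Q.$$

*Proof.* Let $\sigma=\mathrm{id}\times T$, so that $\sigma G_k=G_{k+1}$. For $j\in\mathbb Z_+$ let $C_j$ be the closure of the union of those $G_k$ with $T^{k+j}x\in U$. Each $C_j$ is invariant, and $\sigma^jC_j\subset C_0$.

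The set $N(x,U)$ has bounded gaps, so finitely many $C_j$ cover all the $G_k$, and therefore cover $X\times X$. Thus some $C_j$ has non-empty interior $O$. By the definition of $C_j$, the set $O$ meets some $G_k$ with $T^{k+j}x\in U$.

Let $W$ be the open set of pairs whose orbit visits $\sigma^{-k}O$. Since $\sigma^{-k}O$ meets the diagonal $G_0$, which is minimal, $W$ contains a neighborhood of the diagonal. A pair whose orbit visits $W$ lies in $W$, so $Q\subset\overline W$.

If $p\in W\cap G_i$ for some $i$, then the orbit of $\sigma^kp$ visits $C_j$. This orbit lies in the minimal set $G_{i+k}$, so $\sigma^kp\in C_j$. Such points $p$ are dense in $W$. Hence $\sigma^kQ\subset C_j$ and $\sigma^{k+j}Q\subset C_0$. Take $m=k+j$. ∎

*Proof of Theorem A.* Suppose that $\pi=\pi_{eq}$ is proximal. Given $\delta>0$, take $l$ and $\eta$ from Lemma 2.6. By equicontinuity, if $y$ is close enough to $x$ then $d(T^n\pi x,T^n\pi y)<\eta$ for all $n$. Then $D_\delta(x,y)$ contains no $l+1$ consecutive integers. So $X$ is not block $\mathcal F_t$-sensitive.

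Suppose that $\pi_{eq}$ is not proximal, and apply Lemma 2.4 to $Q$. Case (b) would give $R_{\pi_{eq}}=P$ by Proposition 2.1, so we obtain $\delta$ and $M\subset Q$ as in case (a). Fix $x$, an open neighborhood $U$ of $x$, and $l\in\mathbb N$. The open set
$$E=\{(u,v):d(T^iu,T^iv)>\delta\text{ for }0\le i<l\}$$
contains $M$. Choose $a$ with $(a,x)\in M$, and shrink $U$ so that $\{a\}\times U\subset E$.

Take $m$ from Proposition 3.1. Then $(a,T^mx)\in E$, so $E$ meets $G_k$ for some $k\in N(x,U)$. Put $y=T^kx\in U$. As $G_k$ is minimal, the orbit of $(x,y)$ visits $E$ infinitely often. Each visit gives $l$ consecutive elements of $D_\delta(x,y)$. ∎

### 3.2. Block $\mathcal F_{ip}$-sensitivity and strong $\mathcal F_{fip}$-sensitivity

Here $T$ is invertible. Let $R_{fip}$ be the set of pairs $(x,y)$ with the following property: for all neighborhoods $U$ of $x$ and $V$ of $y$, and all $r\in\mathbb N$, there is $u\in U$ such that $N(u,V)$ is an $\mathrm{IP}_r$-set.

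This is a form of the cube relation of [9], and it equals $\mathbf{RP}^{[\infty]}$ by a theorem of Shao and Ye [16]. We do not need that theorem, because the weaker Lemma 3.3 suffices. We start with a compactness argument adapted from [19].

**Lemma 3.2.** *For each $r\in\mathbb N$ let $x_r\in X$, and let $F_r$ be an $\mathrm{IP}_r$-set. There is $a\in X$ such that, for every neighborhood $V$ of $a$ and every $s$, the set $F_r\cap N(x_r,V)$ is $\mathrm{IP}_s$ for infinitely many $r$. In particular, if $x_r\to x$ then $(x,a)\in R_{fip}$.*

*Proof.* Otherwise each $a$ has an open neighborhood $V_a$ and a number $s_a$ such that, for all large $r$, the set $F_r\cap N(x_r,V_a)$ is not $\mathrm{IP}_{s_a}$. Finitely many $V_a$ cover $X$, and the corresponding sets $F_r\cap N(x_r,V_a)$ have union $F_r$. For large $r$ this contradicts Proposition 2.3. ∎

**Lemma 3.3.** *The relation $R_{fip}$ is closed and invariant, and $P\subset R_{fip}\subset\mathbf{RP}^{[\infty]}$. If $R_{fip}$ is an equivalence relation, then it equals $\mathbf{RP}^{[\infty]}$.*

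*Proof.* Closedness and invariance follow from the definition, and $P\subset R_{fip}$ by Proposition 2.2(1).

Let $(x,y)\in R_{fip}$, $k\in\mathbb N$ and $\varepsilon>0$. Choose $u\in B(x,\varepsilon)$ and $n_0,\dots,n_k$ with $FS(n_0,\dots,n_k)\subset N(u,B(y,\varepsilon/2))$. Then $x'=u$, $y'=T^{n_0}u$ and $n_1,\dots,n_k$ satisfy the definition of $\mathbf{RP}^{[k]}$.

Finally, let $(x,y)\in\mathbf{RP}^{[\infty]}$. There are $x_r\to x$, $y_r\to y$ and $\mathrm{IP}_r$-sets $F_r$ with $d(T^nx_r,T^ny_r)<1/r$ for $n\in F_r$. Lemma 3.2, applied to $x_r$ and $F_r$, gives a point $a$ with $(x,a)\in R_{fip}$. For each $\varepsilon>0$ and all large $r$,
$$F_r\cap N(x_r,B(a,\varepsilon/2))\subset N(y_r,B(a,\varepsilon)).$$
So $(y,a)\in R_{fip}$ as well. If $R_{fip}$ is an equivalence relation, it follows that $(x,y)\in R_{fip}$. ∎

*Proof of Theorem B.* (1)⇒(2). For any $x,u,v$ we have $D_\delta(u,v)\subset D_{\delta/2}(x,u)\cup D_{\delta/2}(x,v)$. Take $u,v$ in the given neighborhood of $x$ with $D_\delta(u,v)\in\mathcal F_{fip}$, and apply Proposition 2.3.

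(2)⇒(3). Let $\delta$ be a constant of block sensitivity. Fix $x$ and put $K=\{w:d(w,x)\ge\delta/2\}$. For every $y$ we have $D_\delta(x,y)\subset N(x,K)\cup N(y,K)$. So (2) and Proposition 2.3 give points $x_r\to x$ such that $F_r=N(x_r,K)$ is an $\mathrm{IP}_r$-set.

Take $a$ from Lemma 3.2. Every neighborhood of $a$ meets $K$, so $a\ne x$. Also $(x,a)\in R_{fip}\subset\mathbf{RP}^{[\infty]}$. Thus no fiber of $\pi_\infty$ is a single point.

(3)⇒(1). Apply Lemma 2.5 to $R_{fip}$. In case (b), Lemma 3.3 gives $\mathbf{RP}^{[\infty]}=R_{\pi_D}$, so $\pi_\infty$ is almost one-to-one, contrary to (3). Hence case (a) holds for some $\delta$.

Let $U$ be opene. We may assume that $\operatorname{diam}U<\delta/4$. Put $V=\{w:d(w,U)>\delta/2\}$. Then every $x\in U$ has some $y\in V$ with $(x,y)\in R_{fip}$. By Baire's theorem it suffices to show that, for each $s\in\mathbb N$, the open set
$$O_s=\{(u,z)\in U\times U:D_{\delta/2}(u,z)\text{ is an }\mathrm{IP}_s\text{-set}\}$$
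is dense in $U\times U$.

Let $U_1,U_2\subset U$ be opene. For any prescribed $r$ there is $u\in U_1$ such that $N(u,V)$ is an $\mathrm{IP}_r$-set. Finitely many sets $T^{-k}U_2$ cover $X$. So, if $r$ is large enough, Proposition 2.3 gives $k$ and $n_0,\dots,n_s\in\mathbb N$ with
$$FS(n_0,\dots,n_s)\subset N(u,V)\cap N(u,T^{-k}U_2).$$
Put $z=T^{k+n_0}u\in U_2$. For $n\in FS(n_1,\dots,n_s)$ we have $T^nu\in V$ and $T^nz\in U_2$. Hence $(u,z)\in O_s\cap(U_1\times U_2)$. ∎

### 3.3. Strong $\mathcal F_{ip}$-sensitivity

The first half of the next proof is the argument of Li and Yang [12, Section 3.3]. The second half uses a minimal point of $X\times X$, as they do for proximal extensions in [12, Section 3.2].

*Proof of Theorem C.* Suppose that $\pi=\pi_D$ has a one-point fiber $\{x\}$, and let $\delta>0$. By compactness, $\pi x$ has an open neighborhood $W$ such that $U=\pi^{-1}W$ has diameter less than $\delta$. Let $u,v\in U$. The system $X_D\times X_D$ is distal, so $N((\pi u,\pi v),W\times W)$ meets every IP-set by Proposition 2.2(2). This set is disjoint from $D_\delta(u,v)$, which is therefore not an IP-set. So $X$ is not strongly $\mathcal F_{ip}$-sensitive.

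Suppose that $\pi_D$ is not almost one-to-one. Then case (a) of Lemma 2.5 holds for $\overline P$, with some $\delta$. Let $U$ be opene. The open set $\{(u,v):u\in U,\ d(u,v)>\delta\}$ meets $\overline P$, so it contains a proximal pair $(u,v)$.

Choose $z=T^kv\in U$ so close to $u$ that $d(v,z)>\delta$. In $X\times X$, the point $(u,z)$ is proximal to $(v,z)$, which lies in the minimal set $G_k$. Apply Proposition 2.2(1) to the neighborhood $\{(a,b):d(a,b)>\delta\}$ of $(v,z)$. It shows that $D_\delta(u,z)$ is an IP-set. ∎

**Remark 3.4.** Section 4 of [19] adds one more equivalent condition to each of Theorems A, B and C. It asks for a $\delta>0$ such that, respectively:

* every $x$ has a $y$ with $(x,y)\in Q$ and $\inf_n d(T^nx,T^ny)>\delta$;
* every $x$ has a $y$ with $(x,y)\in\mathbf{RP}^{[\infty]}$ and $d(x,y)\ge\delta$;
* every opene set contains an $x$ that is proximal to some $y$ with $d(x,y)>\delta$.

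Each of these was derived above from the condition on the factor map. Each implies that condition in turn, since $Q\subset R_{\pi_{eq}}$, $\mathbf{RP}^{[\infty]}=R_{\pi_\infty}$ and $\overline P\subset R_{\pi_D}$.

## 4. Strong $\mathcal F_t$-sensitivity

The following proposition replaces the structure theory used in [19]. Its covering step is modeled on the usual proof that factor maps between minimal systems are semi-open [2, Theorem 1.15].

**Proposition 4.1.** *Let $M\subset\overline P$ be a closed invariant set whose first projection is $X$, and suppose that $d(x,y)>\delta>0$ on $M$. Then every opene set $U$ contains points $u,v$ such that $D_{\delta/2}(u,v)$ is thick.*

*Proof.* Let $B\subset U$ be a closed ball of positive radius. For $k\in\mathbb Z_+$ put
$$C_k=\{x\in X:\text{there is }y\text{ with }(x,y)\in M\text{ and }T^ky\in B\}.$$
These sets are closed, and finitely many of them cover $X$, because finitely many $T^{-k}B$ do. So some $C_k$ has non-empty interior $W$.

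The open set $W\times T^{-k}U$ meets $M\subset\overline P$, so it contains a proximal pair $(x,y)$. Since $x\in C_k$, there is also $y'$ with $(x,y')\in M$ and $T^ky'\in U$.

By proximality and uniform continuity, $d(T^nx,T^ny)<\delta/2$ for a thick set of $n$. On the other hand, $d(T^nx,T^ny')>\delta$ for all $n$. By the triangle inequality, $D_{\delta/2}(y,y')$ is thick. Take $u=T^ky$ and $v=T^ky'$. ∎

*Proof of Theorem D.* Suppose that $\pi=\pi_D$ is not proximal, and apply Lemma 2.4 to $\overline P$. Case (b) would give $R_\pi=P$ by Proposition 2.1. So case (a) holds, and $X$ is strongly $\mathcal F_t$-sensitive by Proposition 4.1.

Suppose that $\pi$ is proximal. Given $\delta>0$, take $l$ and $\eta$ from Lemma 2.6, and choose an opene $U$ with $\operatorname{diam}\pi(U)<\eta$. Let $u,v\in U$. By Proposition 2.2(2), applied to $X_D\times X_D$, the set $\{n:d(T^n\pi u,T^n\pi v)<\eta\}$ meets every IP-set, and hence every thick set. By Lemma 2.6 it is disjoint from
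$$\{n:\{n,\dots,n+l\}\subset D_\delta(u,v)\}.$$
The displayed set is therefore not thick, and neither is $D_\delta(u,v)$. So $X$ is not strongly $\mathcal F_t$-sensitive. ∎

## References

[1] J. Auslander, *On the proximal relation in topological dynamics*, Proc. Amer. Math. Soc. 11 (1960), 890–895.

[2] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland Math. Stud. 153, 1988.

[3] J. Auslander and J. A. Yorke, *Interval maps, factors of maps, and chaos*, Tôhoku Math. J. 32 (1980), 177–188.

[4] A. Blahodatna, L. Detmold, D. Glasscock and A. N. Le, *The regionally proximal relation for commutative semigroup actions*, arXiv:2610.10397.

[5] R. Ellis, S. Glasner and L. Shapiro, *Proximal-isometric (PI) flows*, Adv. Math. 17 (1975), 213–260.

[6] R. Ellis and W. H. Gottschalk, *Homomorphisms of transformation groups*, Trans. Amer. Math. Soc. 94 (1960), 258–271.

[7] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton Univ. Press, 1981.

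[8] R. L. Graham, B. L. Rothschild and J. H. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.

[9] B. Host, B. Kra and A. Maass, *Nilsequences and a structure theorem for topological dynamical systems*, Adv. Math. 224 (2010), 103–129.

[10] W. Huang, S. Kolyada and G. Zhang, *Analogues of Auslander–Yorke theorems for multi-sensitivity*, Ergodic Theory Dynam. Systems 38 (2018), 651–665.

[11] J. Li and Y. Yang, *Stronger versions of sensitivity for minimal group actions*, arXiv:2008.06898.

[12] J. Li and Y. Yang, *On $n$-tuplewise IP-sensitivity and thick sensitivity*, arXiv:2108.01271.

[13] J. Li and Y. Yang, *Characterizations of distality via weak equicontinuity*, arXiv:2308.16519.

[14] D. C. McMahon, *Relativized weak disjointness and relatively invariant measures*, Trans. Amer. Math. Soc. 236 (1978), 225–237.

[15] T. K. S. Moothathu, *Stronger forms of sensitivity for dynamical systems*, Nonlinearity 20 (2007), 2115–2126.

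[16] S. Shao and X. Ye, *Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence*, Adv. Math. 231 (2012), 1786–1817.

[17] W. A. Veech, *The equicontinuous structure relation for minimal Abelian transformation groups*, Amer. J. Math. 90 (1968), 723–732.

[18] W. A. Veech, *Topological dynamics*, Bull. Amer. Math. Soc. 83 (1977), 775–830.

[19] X. Ye and T. Yu, *Sensitivity, proximal extension and higher order almost automorphy*, Trans. Amer. Math. Soc. 370 (2018), 3639–3662; arXiv:1605.01119.
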